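\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ud}{u^\dag}
\newcommand{\un}{u_{\alpha,n}}
\newcommand{\uo}{u_{\alpha,0}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
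\newtheorem{example}{Example}

\begin{document}
\title{Sharp thresholds and rates for the convergence of level sets in fractional Laplacian regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iglesias and Mercier proved that fractional Laplacian denoising recovers the boundary of a Lipschitz set in Hausdorff distance, and asked whether such results are possible in a Hilbert space framework. We extend their theorem to measurable sets, and to inverse problems whose normal operator is elliptic of order $-2a$, such as tomography and mildly ill-posed deblurring. No source condition is used. For a penalty of order $s$ in dimension $d$, the noise level $\delta$ may be measured in the Hilbert norm of the data if and only if $a+2s>d/2$. In this range we find the exact parameter choice and, for Lipschitz sets, the rate $\delta^{2/(2a+d)}$, which no method can improve. Outside it, convergence persists for more regular noise on smooth domains, but can fail on a square even without noise. For isotropic operators, it extends to all bounded ideal data with compact support if and only if $a+s\ls1$. For denoising, the rate $\alpha^{1/d}$ known for $s<1/2$ is replaced by the exact rate $\alpha^{1/(2s)}$ for all $s$.
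\end{abstract}

\section{Introduction}
This article concerns the recovery of a possibly discontinuous function $\ud$ on $\Omega\subset\R^d$ from noisy measurements $A\ud+n$ in a Hilbert space $\Hm$, through the minimizer $\un$ of
\begin{equation}\label{eq:min}
\|Au-A\ud-n\|_\Hm^2+\alpha|u|_{H^s}^2 .
\end{equation}
Fractional orders $s$ have been proposed as a linear alternative to the total variation, both for denoising \cite{AB} and for tomography \cite{ADK}. A demanding test of such a method is whether the boundaries of the level sets $\{\un>\theta\}$ converge in Hausdorff distance as the noise and $\alpha$ vanish, since this excludes spurious objects however small. For the total variation, results of this kind are proved in \cite{CDPP,IMS,IM21}.

For \eqref{eq:min} the question was taken up by Iglesias and Mercier \cite{IM}. Their Theorem~1 treats $A=\Id$ and $\ud=\1_D$ with $D\Subset\Omega$ Lipschitz. It gives convergence at almost every level $\theta\in(0,1)$ if $\|n\|_{L^q}=o(\alpha)$ for some $q>d/(2s)$, and their Theorem~2 adds the rate $\alpha^{1/d}$ when $s<1/2$. Other operators appear in their Theorem~3, under a source condition which forces $\ud$ to be continuous. The recovery of edges from indirect measurements is therefore not covered. They also ask whether geometric convergence can be obtained in a purely Hilbertian setting.

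We address both points when $A^*A$ is an elliptic pseudodifferential operator of order $-2a$. The identity has $a=0$ and the X-ray transform has $a=1/2$. The outcome is governed by the two inequalities
\begin{equation}\label{eq:thresholds}
a+2s>\frac d2\qquad\text{and}\qquad a+s\ls1 .
\end{equation}
Under the first, the boundaries converge for every measurable $D\Subset\Omega$ and every $\theta\in(0,1)$, provided that
\[\|n\|_\Hm=o\big(\alpha^{(2a+d)/(4a+4s)}\big)\]
(Theorem \ref{thm:conv}). The inequality and the parameter choice are both necessary (Proposition~\ref{prop:sharpnoise}). For Lipschitz sets the rate is $\alpha^{1/(2a+2s)}$ (Theorem \ref{thm:rate}), and the resulting dependence on the noise level is optimal among all reconstruction methods (Proposition \ref{prop:minimax}). For isotropic operators, the second inequality decides whether $\1_D$ can be replaced by an arbitrary bounded function (Theorem \ref{thm:conv} and Proposition \ref{prop:profile}). In planar tomography, \eqref{eq:thresholds} selects exactly the orders $1/4<s\ls1/2$. There the fractional Laplacian has a convergence property that the classical one lacks, a difference which does not appear in denoising.

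If the first inequality fails, the noise has to be measured in a stronger norm, and one might expect no other obstruction. We confirm this on smooth domains, and for denoising on all bounded open sets. On Lipschitz domains it is false in general: a corner of $\Omega$ can create spurious objects from smooth noiseless data (Proposition \ref{prop:corner}). We also remove several hypotheses from the third theorem of \cite{IM} (Theorem \ref{thm:source}).

Instead of barriers, our main tool is an approximation of $\uo$ by a local average of $\ud$, in the spirit of the equivalent kernels of spline smoothing \cite{Sil}. Pseudodifferential calculus has been applied to Tikhonov regularization in \cite{KLS}, for convergence in Sobolev norms. Closest to our use of it is the work of Katsevich \cite{Kat}, who describes $H^1$-regularized reconstructions from discrete planar Radon data near a point of a smooth edge. Hausdorff convergence requires estimates that hold for rough data and up to $\partial\Omega$, and for the latter we adapt an argument of Savar\'e \cite{Sav}. Among other related works, \cite{MP} proves rates for fractional penalties in the energy norm, \cite{AAG} discusses the instability of Tikhonov regularization in $L^\infty$, and \cite{KT,GZ} treat the statistical estimation of boundaries.

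Some restrictions remain. Except for denoising, we keep the assumption of \cite[Thm.~1]{IM} that the ideal data is supported away from $\partial\Omega$. Ellipticity excludes limited angle tomography and Gaussian blur. Finally, our counterexample on the square is anisotropic, so for $a+2s\ls d/2$ we leave open the case of isotropic $A\neq\Id$ on nonsmooth domains.

\subsection{Notation and standard tools}
Throughout, $d\gs2$, $s\in(0,1]$, $\alpha\in(0,1]$, and $\Omega\subset\R^d$ is bounded and open. We write $L=(-\Delta)^s$ for the Fourier multiplier $|\xi|^{2s}$ and put $|u|^2_{H^s}=\scal{Lu}u$. For $s<1$ this is a constant multiple of the squared Gagliardo seminorm used in \cite{IM}, which only rescales $\alpha$. Functions in $L^q(\Omega)$ are extended by zero, and $\|\cdot\|_q$ and $\|\cdot\|_{H^t}$ are norms on $\R^d$. The space $H^t(\Omega)$ consists of restrictions to $\Omega$ and carries the quotient norm. Constants, including those implied by $\lesssim$, do not depend on $\alpha$ or $n$.

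For measurable $E\subset\R^d$ we use the boundary
\[\partial E:=\{x\mid 0<|E\cap B(x,r)|<|B(x,r)|\text{ for all }r>0\},\]
which is closed and unaffected by null sets (see Remark \ref{rem:top} for the topological one). A connected open set meets $\partial E$ if and only if it meets both $E$ and $E^c$ in positive measure. The Hausdorff distance is $d_H$, with $d_H(\emptyset,\emptyset)=0$ and $d_H(\emptyset,F)=\infty$ for $F\ne\emptyset$.

With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the class $S^\mu$ consists of the symbols satisfying $|\partial_x^\gamma\partial_\xi^\beta b|\ls C_{\beta\gamma}\langle\xi\rangle^{\mu-|\beta|}$ on $\R^{2d}$, and $\Psi^\mu=\Op(S^\mu)$. A family is $O(\eps)$ in $S^\mu$ or $\Psi^\mu$ if each $C_{\beta\gamma}$ is $O(\eps)$. We use the following facts, in which all bounds depend on finitely many of these constants \cite[Sec.~18.1]{Hor}, \cite[Ch.~VI]{Ste}. If $b\in S^\mu$ and $b'\in S^{\mu'}$, then $\Op(b)\Op(b')-\Op(bb')\in\Psi^{\mu+\mu'-1}$. Elliptic operators are invertible modulo $\Psi^{-\infty}$. An operator placed between two cutoffs whose supports are at positive distance lies in $\Psi^{-\infty}$. Elements of $\Psi^\mu$ map $H^t$ to $H^{t-\mu}$. They are bounded on $L^q$, $1<q<\infty$, if $\mu\ls0$, and on $L^\infty$ if $\mu<0$. We complexify function spaces where needed, and fix $\phi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball.

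\section{The normal equation in the maximum norm}
Let $A:L^2(\Omega)\to\Hm$ be bounded and linear. We minimize \eqref{eq:min} over
\[V:=\{u\in H^s(\R^d)\mid u=0\text{ a.e.\ outside }\Omega\},\]
and an equation is said to hold \emph{in $\Omega$} if it holds when tested with elements of $V$. By the Poincar\'e inequality there is a unique minimizer, characterized by
\begin{equation}\label{eq:EL}
A^*A\un+\alpha L\un=A^*A\ud+A^*n\quad\text{in }\Omega .
\end{equation}

\begin{definition}
We call $A$ \emph{elliptic of order $a\gs0$} if there are $c_0>0$, a symbol $p\in S^{-2a}$ with $p\gs c_0\langle\xi\rangle^{-2a}$, and $P\in\Op(p)+\Psi^{-2a-1}$ such that
\[A^*Au=Pu\ \text{ in }\Omega\qquad\text{and}\qquad\|Au\|_\Hm\gs c_0\|u\|_{H^{-a}}\qquad\text{for all }u\in L^2(\Omega).\]
We call it \emph{isotropic} if in addition $p(x,\xi)=p_0(x)|\xi|^{-2a}$ for $|\xi|\gs1$.
\end{definition}
In this case $\|Au\|_\Hm$ is equivalent to $\|u\|_{H^{-a}}$, as in regularization in Hilbert scales \cite{Nat}.

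A singularity of a multiplier at the origin is harmless. Indeed, let $w$ be homogeneous of degree larger than $-d$, and smooth and positive on $\R^d\setminus\{0\}$. Write $w=\ell+\widehat k$, with $\ell>0$ smooth and equal to $w$ for $|\xi|\gs1$. Then $k$ is smooth, and cutting it off outside a large ball does not change $k*u$ near $\overline\Omega$ for $u\in L^2(\Omega)$. In equations in $\Omega$ we may thus replace $w(D)$ by an element of $\Op(\ell)+\Psi^{-\infty}$. From now on, $\ell\in S^{2s}$ and $L_0\in\Psi^{2s}$ denote the symbol and the operator obtained in this way from $L$.

\begin{example}
The identity is isotropic with $a=0$. For $1\ls k<d$, the transform integrating over all affine $k$-planes satisfies $\|Au\|^2_{L^2}=c\int|\xi|^{-k}|\widehat u|^2$ by the Fourier slice theorem, so it is isotropic with $a=k/2$. This covers the X-ray and Radon transforms. Convolution with a real kernel $K$ such that $\widehat K\in S^{-a}$ and $|\widehat K|\gtrsim\langle\xi\rangle^{-a}$ is elliptic of order $a$, with $\Hm=L^2(\R^d)$.
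\end{example}

For elliptic $A$ we set
\[m:=2a+2s,\qquad h:=\alpha^{1/m},\qquad N:=P+\alpha L_0,\qquad \|u\|_E^2:=\|u\|^2_{H^{-a}}+\alpha\|u\|_{H^s}^2 .\]
The length $h$ will be the resolution of the method. The form $\scal{Nu}v$ is bounded on $H^s(\R^d)$, and symmetric and coercive on $V$, with constants uniform in $\alpha$ for the norm $\|\cdot\|_E$. Moreover $\|u\|_2\ls h^{-a}\|u\|_E$, because $\langle\xi\rangle^{-2a}+h^m\langle\xi\rangle^{2s}\gs h^{2a}$. Denote by $S_\alpha g\in V$ the solution of $Ne=g$ in $\Omega$. Then
\begin{equation}\label{eq:energy}
h^a\|S_\alpha g\|_2\ls\|S_\alpha g\|_E\lesssim\|g\|_{H^a(\Omega)},\qquad \un=\uo+S_\alpha A^*n,\qquad \uo=S_\alpha P\ud .
\end{equation}
The norm equivalence and the Hahn--Banach theorem give $\|A^*n\|_{H^a(\Omega)}\lesssim\|n\|_\Hm$. Conversely, applying the Riesz theorem to the functional $Av\mapsto\scal gv$ shows that
\begin{equation}\label{eq:range}
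\text{every }g\in H^a(\Omega)\text{ equals }A^*n\text{ for some $n$ with }\|n\|_\Hm\lesssim\|g\|_{H^a(\Omega)} .
\end{equation}

\subsection{Comparison with kernels on the whole space}
\begin{lemma}[Tails]\label{lem:tails}
Let $\mu,\rho>0$, and let $\tau$ be smooth on $\R^d\setminus\{0\}$ with
\[|\partial^\beta(\tau-1)|\ls C_\beta|\xi|^{-|\beta|}(\rho|\xi|)^{\mu},\qquad|\partial^\beta\tau|\ls C_\beta|\xi|^{-|\beta|}(\rho|\xi|)^{-\mu}\qquad\text{for all }\beta.\]
Then $\tau=\widehat k$, where $\int k=1$ and $\int_{|y|>r}|k|\ls C(1+r/\rho)^{-\mu}$ for all $r\gs0$. Here $C$ depends only on $d$, $\mu$ and the $C_\beta$.
\end{lemma}
\begin{proof}
By scaling we take $\rho=1$. With $\psi=\phi-\phi(2\,\cdot)$, write $\tau=\phi+\sum_{j\in\mathbb Z}(\tau-\phi)\psi(2^{-j}\cdot)$. Integration by parts bounds the inverse Fourier transform of the $j$-th term by $C2^{-|j|\mu}2^{jd}(1+2^j|y|)^{-d-\mu-1}$. The tail estimate follows from $\sum_j2^{-|j|\mu}(1+2^jr)^{-\mu-1}\lesssim(1+r)^{-\mu}$, and $\int k=\lim_{\xi\to0}\tau(\xi)=1$.
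\end{proof}

The lemma applies to the radial kernel $G^\mu_\rho$ with Fourier transform $(1+|\rho\xi|^\mu)^{-1}$. If $\mu\ls2$, then $e^{-|\xi|^\mu}$ is the Fourier transform of a bounded probability density $k_\mu$, that of the symmetric stable law, and $G_1^\mu=\int_0^\infty e^{-t}t^{-d/\mu}k_\mu(t^{-1/\mu}\cdot)\dd t$. Hence $G^\mu_\rho\gs0$ for $\mu\ls2$, and Young's inequality gives
\begin{equation}\label{eq:young}
\|G^{2s}_\rho*g\|_r\lesssim\rho^{d/r-d/q}\|g\|_q\qquad\text{if }0\ls\frac1q-\frac1r<\frac{2s}d .
\end{equation}
The next statement is a form of the weak maximum principle, compare \cite[Prop.~1]{IM}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u\in V$ and $g\in L^2(\Omega)$ satisfy $u+\rho^{2s}Lu=g$ in $\Omega$. Let $w=c+G_\rho^{2s}*b$ with $c\in\R$ and $b\in L^2(\R^d)$. If $c+b\gs g$ a.e.\ in $\Omega$ and $w\gs0$ a.e.\ outside $\Omega$, then $u\ls w$. In particular, $|u|\ls G^{2s}_\rho*|g|$.
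\end{lemma}
\begin{proof}
Put $z=u-G_\rho^{2s}*b\in H^s(\R^d)$ and $v=(z-c)^+\in V$. We have $\scal{Lz}v\gs0$, by the Gagliardo formula if $s<1$ and by the chain rule if $s=1$. Therefore
\[\|v\|_2^2\ls\scal{z-c}v+\rho^{2s}\scal{Lz}v=\scal{g-b-c}v\ls0.\qedhere\]
\end{proof}

\begin{lemma}[Boundedness]\label{lem:bdd}
Let $q>d/(2s)$ and $g\in L^2(\Omega)\cap L^q(\Omega)$.
\begin{enumerate}
\item[(a)] If $u\in V$ and $Lu=g$ in $\Omega$, then $\|u\|_\infty\lesssim\rho^{-d/2}\|u\|_2+\rho^{2s-d/q}\|g\|_q$ for all $\rho>0$.
\item[(b)] If $A$ is elliptic and $2\ls q<\infty$, then $e=S_\alpha g$ is bounded, and $\|e\|_\infty\lesssim\alpha^{-d/(2sq)}(\|g\|_q+\|e\|_q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma \ref{lem:comp} and \eqref{eq:young} give $|u|\ls G_\rho^{2s}*|u|+C\rho^{2s-d/q}\|g\|_q$. Iterate this $j$ times, where $4sj>d$. By Plancherel's theorem, the $j$-fold convolution of $G^{2s}_\rho$ has $L^2$ norm $C\rho^{-d/2}$.

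(b) We have $e+\alpha Le=g+e-Pe$ in $\Omega$. If $e\in L^r$ with $2\ls r\ls q$, so is the right hand side. Starting from $r=2$, finitely many applications of Lemma \ref{lem:comp} and \eqref{eq:young} give $e\in L^q$. One more gives the estimate.
\end{proof}

\subsection{The effect of the noise}
We consider $\ud\in L^\infty(\Omega)$ in three settings, each with its own measure $\nu$ of the noise.
\begin{itemize}
\item[(H)] \emph{Hilbert space noise.} $A$ is elliptic with $a+2s>d/2$, $\Omega$ is Lipschitz, $\supp\ud\Subset\Omega$, and
\[\nu:=h^{-a-d/2}\|n\|_\Hm .\]
\item[(S)] \emph{Smooth domains.} $A$ is elliptic with $a+2s\ls d/2$, $\Omega$ is $C^\infty$, $\supp\ud\Subset\Omega$, and for some $q\in(d/(2s),\infty)$
\[\nu:=h^{-a-d/2}\|n\|_\Hm+h^{-2a-d/q}\|A^*n\|_q .\]
\item[(D)] \emph{Denoising.} $A=\Id$ on $\Hm=L^2(\Omega)$, there is no further condition on $\Omega$ or $\ud$, and for some $q\in(d/(2s),\infty]$
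\[\nu:=h^{-d/q}\|n\|_q=\alpha^{-d/(2sq)}\|n\|_q .\]
\end{itemize}
In (H) and (S), constants may depend on a compact subset of $\Omega$ containing $\supp\ud$.

\begin{prop}\label{prop:noise}
In each of the three settings, $\|\un-\uo\|_\infty\lesssim\nu$.
\end{prop}
\begin{proof}
In (D) this follows from Lemma \ref{lem:comp} and \eqref{eq:young}. Otherwise, let $e=S_\alpha A^*n$, $\delta=\|n\|_\Hm$ and $w=(A^*n-Pe)|_\Omega$, so that $\alpha Le=w$ in $\Omega$. Lemma \ref{lem:bdd}(a) with $\rho=h$ and \eqref{eq:energy} give
\begin{equation}\label{eq:noisestep}
\|e\|_\infty\lesssim h^{-a-d/2}\delta+h^{-2a-d/q}\|w\|_q\qquad\text{for }q>d/(2s).
\end{equation}

In (H), choose $b\in[0,a]$ with $d/2-2s<b<d/2$ and define $q$ by $d/q=d/2-b$. From \eqref{eq:energy} and the two expressions for $w$ we get
\[\|w\|_{H^a(\Omega)}\lesssim\delta,\qquad\|w\|_{H^{-s}(\Omega)}\lesssim\alpha\|e\|_{H^s}\lesssim h^{a+s}\delta .\]
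A Lipschitz domain has one extension operator which is bounded from $H^t(\Omega)$ to $H^t(\R^d)$ for all real $t$ \cite{Ryc}. Sobolev embedding and interpolation then yield $\|w\|_q\lesssim\|w\|_{H^b(\Omega)}\lesssim h^{a-b}\delta$, and \eqref{eq:noisestep} becomes the claim.

In (S), the number $b=d/2-d/q$ exceeds $a$, so that
\[\|P\phi(hD)e\|_q\lesssim\|\phi(hD)e\|_{H^{b-2a}}\lesssim h^{a-b}\|e\|_{H^{-a}}\lesssim h^{a-b}\delta .\]
Also, $P(1-\phi(hD))$ is $O(h^{2a})$ in $\Psi^0$. Inserting both bounds in \eqref{eq:noisestep},
\[\|e\|_\infty\lesssim\nu+h^{-d/q}\|e\|_q\ls\nu+\big(h^{-d/2}\|e\|_2\big)^{2/q}\|e\|_\infty^{1-2/q}\lesssim\nu+\nu^{2/q}\|e\|_\infty^{1-2/q}.\]
Since $\|e\|_\infty$ is finite by Lemma \ref{lem:bdd}(b), the last term can be absorbed.
\end{proof}

\section{Regularized solutions as local averages}
The operator $N$ need not satisfy a maximum principle. We first invert it approximately on $\R^d$, and then estimate the correction caused by the Dirichlet condition.

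\subsection{A parametrix uniform in the regularization parameter}
\begin{lemma}[Parametrix]\label{lem:param}
Let $A$ be elliptic and $\tau_0=(1+\alpha\ell/p)^{-1}$. For each integer $J\gs1$ there are operators $T=\Op(\tau)$, depending on $\alpha$ and with $\tau=1$ for $|\xi|\ls1$, such that:
\begin{enumerate}
\item[(a)] $T=O(1)$ in $\Psi^0$, $T=O(\alpha^{-1})$ in $\Psi^{-m}$, and $T-1=O(\alpha)$ in $\Psi^m$;
\item[(b)] $NT-P=O(\alpha)$ in $\Psi^{m-J}$;
\item[(c)] $T-\Op(\tau_0)\to0$ in $\Psi^{-1/2}$ as $\alpha\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The symbol $\sigma=\ell/p\in S^m$ satisfies $\sigma\gtrsim\langle\xi\rangle^m$, whence $|\partial_x^\gamma\partial_\xi^\beta\tau_0|\lesssim\tau_0\langle\xi\rangle^{-|\beta|}$. As $1-\tau_0=\alpha\sigma\tau_0$, the operator $\Op(\tau_0)$ satisfies (a). Take $P'\in\Psi^{2a}$ with $PP'=1+K$ and $K\in\Psi^{-\infty}$, and put $Q=P'L_0\in\Op(\sigma)+\Psi^{m-1}$. Then
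\[(1+\alpha Q)\Op(\tau_0)=1-R,\qquad R=\alpha\big(\Op(\sigma\tau_0)-Q\Op(\tau_0)\big).\]
Since $\alpha\tau_0=O(1)$ in $S^{-m}$ and $\tau_0=O(1)$ in $S^0$, the composition rule gives two bounds:
\begin{equation}\label{eq:R}
R=O(1)\text{ in }\Psi^{-1},\qquad R=O(\alpha)\text{ in }\Psi^{m-1}.
\end{equation}
Set $T=\Op(\tau_0)\sum_{j=0}^{J-1}R^j$, which satisfies (a) by \eqref{eq:R}. From $(1+\alpha Q)T=1-R^J$ we obtain
\[NT-P=-PR^J-\alpha KL_0T .\]
This gives (b), on using the second bound of \eqref{eq:R} for one factor $R$ and the first for the others. The difference $T-\Op(\tau_0)$ also satisfies both bounds in \eqref{eq:R}. It is thus $O(\alpha^\eps)$ in $\Psi^{\eps m-1}$ for $0<\eps<1$, which proves (c). Finally, we subtract $(T-1)\phi(D)$ from $T$ to make $\tau=1$ for $|\xi|\ls1$. This term is $O(\alpha)$ in $\Psi^{-\infty}$, so (a)--(c) are preserved.
\end{proof}

By (a), Lemma \ref{lem:tails} applies to $\tau(x,\cdot)$ with $\mu=m$ and $\rho=h$, uniformly in $x$. Hence
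\begin{equation}\label{eq:kernel}
T\ud(x)=(k_x*\ud)(x),\qquad\int k_x=1,\qquad\int_{|y|>r}|k_x|\lesssim(1+r/h)^{-m}.
\end{equation}
If $A$ is isotropic, let $h_x=h\,p_0(x)^{-1/m}$. Then $\tau_0(x,\xi)-(1+|h_x\xi|^m)^{-1}$ is $O(\alpha)$ and vanishes for $|\xi|\gs1$, so (c) gives
\begin{equation}\label{eq:iso}
\esssup_x\big|T\ud(x)-(G^m_{h_x}*\ud)(x)\big|\xrightarrow[\alpha\to0]{}0 .
\end{equation}

\subsection{Boundary effects}
The correction will have the form $\alpha S_\alpha g$ with $g$ smooth. In (H) it can be treated as noise. In (S) we need more, and we obtain it by differentiating the problem along flows. Step~2 below adapts the argument of \cite{Sav}.

\begin{lemma}[Boundary layer]\label{lem:layer}
Let $A$ be elliptic. There is $k$ such that, if $\|g\|_{H^k}\ls1$, then $e=S_\alpha g$ satisfies $|e|\lesssim h^{-a}$ on each compact subset of $\Omega$. If $\Omega$ is $C^\infty$, then also $\|e\|_\infty\lesssim h^{-a-s}$.
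\end{lemma}
\begin{proof}
Put $q=md/(2s^2)$, so that $q\gs d/s\gs2$. Fix an integer $j>qd/4$ and let $k=a+j+1$.

Let $X$ be a smooth compactly supported vector field, viewed also as a differential operator. Let $\Phi_t$ be its flow and $U_tu=u\circ\Phi_t$. For $|t|\ls1$ the $U_t$ are uniformly bounded on $H^{-a}$ and on $H^s$, hence for $\|\cdot\|_E$. Define
\[\mathcal B_t(u,v)=\scal{NU_tu}{U_tv},\qquad\Lambda_t(v)=\scal g{U_tv}.\]
For $u,v\in C_c^\infty(\R^d)$, their $i$-th derivatives in $t$ are $\scal{N_iU_tu}{U_tv}$ and $\scal{(X^*)^ig}{U_tv}$, where
\[N_0=N,\qquad N_{i+1}=N_iX+X^*N_i=[N_i,X]-(\operatorname{div}X)N_i .\]
Commutation with $X$ preserves orders, so $N_i=P_i+\alpha L_i$ with $P_i\in\Psi^{-2a}$ and $L_i\in\Psi^{2s}$ independent of $\alpha$. The derivatives of order $i\ls j+1$ are therefore bounded by $C\|u\|_E\|v\|_E$ and $C\|v\|_E$. By Taylor's formula and density, $\mathcal B_t$ and $\Lambda_t$ are $C^j$ curves of bounded forms on $(H^s(\R^d),\|\cdot\|_E)$, with bounds independent of $\alpha$.

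\emph{Step 1: flows preserving $\Omega$.} If $\Phi_t(\Omega)=\Omega$ for all $t$, then $U_{-t}e\in V$ solves $\mathcal B_t(U_{-t}e,v)=\Lambda_t(v)$ for all $v\in V$. Since $\mathcal B_0$ is uniformly coercive on $V$, this solution is a $C^j$ curve in $V$ near $t=0$, with uniformly bounded derivatives. At $t=0$ these are the distributions $(-X)^ie$. Thus
\begin{equation}\label{eq:tangent}
\|X^ie\|_2\ls h^{-a}\|X^ie\|_E\lesssim h^{-a}\qquad(0\ls i\ls j).
\end{equation}
Take $X$ supported in $\Omega$ and constant near a given compact subset. Powers of directional derivatives span all partial derivatives, and $j>d/2$, so Sobolev embedding proves the first claim. From now on $\Omega$ is smooth, and $\Omega_t=\{x\in\Omega\mid\dist(x,\partial\Omega)<t\}$.

\emph{Step 2: a flow across the boundary.} Let $X$ agree near $\partial\Omega$ with the gradient of the signed distance, pointing outwards. For small $t>0$, the function $U_te$ belongs to $V$ and vanishes on $\Omega_t$. The equation for $e$ gives
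\[\scal{N(U_te-e)}{U_te-e}=\big(\mathcal B_t(e,e)-2\Lambda_t(e)\big)-\big(\mathcal B_0(e,e)-2\Lambda_0(e)\big)\lesssim t,\]
and consequently
\begin{equation}\label{eq:strip}
\|e\|_{L^2(\Omega_t)}\ls\|U_te-e\|_2\lesssim t^{1/2}h^{-a}.
\end{equation}

\emph{Step 3: pointwise bounds.} Near $\partial\Omega$ use the coordinates $(y,z)$, where $y$ is the nearest boundary point, read in one of finitely many charts, and $z=\log\dist(x,\partial\Omega)$. Constant linear combinations of the fields $\partial_{y_i}$ and $\partial_z$ are, after shrinking the charts, restrictions of smooth fields tangent to $\partial\Omega$. So \eqref{eq:tangent} applies to them. In these coordinates $\Omega_t\setminus\Omega_{t/2}$ is a cylinder $Z$ of fixed height, on which $\mathrm dx$ is comparable to $t\dd y\dd z$. With norms taken in $(y,z)$, \eqref{eq:strip} and \eqref{eq:tangent} read
\[\|e\|_{L^2(Z)}\lesssim h^{-a},\qquad\|e\|_{H^j(Z)}\lesssim t^{-1/2}h^{-a}.\]
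The Gagliardo--Nirenberg inequality $\|e\|_{L^\infty(Z)}\lesssim\|e\|_{L^2(Z)}^{1-d/(2j)}\|e\|_{H^j(Z)}^{d/(2j)}$ and the first claim now give
\[|e(x)|\lesssim h^{-a}\dist(x,\partial\Omega)^{-d/(4j)}\qquad\text{in }\Omega .\]
As $qd<4j$, we get $\|e\|_q\lesssim h^{-a}$. Lemma \ref{lem:bdd}(b) finishes the proof, since $\alpha^{-d/(2sq)}=h^{-s}$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $A$ be elliptic, $\supp\ud\Subset\Omega$, and let $T$ be as in Lemma \ref{lem:param} with $J$ large enough. There is $\kappa>0$ such that
\[|\uo-T\ud|\lesssim h^\kappa\|\ud\|_2\]
a.e.\ on each compact subset of $\Omega$. In settings (H) and (S), this holds a.e.\ on $\R^d$.
\end{prop}
\begin{proof}
Assume $\|\ud\|_2=1$. Take $\chi_0,\chi\in C_c^\infty(\Omega)$ with $\chi_0=1$ on $\supp\ud$ and $\chi=1$ near $\supp\chi_0$. The function
\[(1-\chi)T\ud=(1-\chi)(T-1)\chi_0\ud\]
is $O(\alpha)$ in every Sobolev norm. Therefore $v=\chi T\ud\in V$ satisfies $Nv=P\ud+\alpha g$ with $\|g\|_{H^{J-m}}\lesssim1$, by Lemma \ref{lem:param}(b). It follows that
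\[\uo-T\ud=-(1-\chi)T\ud-\alpha S_\alpha g .\]
By Lemma \ref{lem:layer}, the last term is $O(h^{a+s})$ on compact subsets of $\Omega$, and everywhere in (S). In (H) it is $O(\alpha h^{-a-d/2})=O(h^{a+2s-d/2})$ everywhere, by \eqref{eq:range} and Proposition \ref{prop:noise}.
\end{proof}

\section{Geometric convergence for discontinuous ideal data}
We collect the preceding estimates in a form which plays the role of the avoidance lemmas of \cite{IM}. In setting (D) we put $\kappa=1$.

\begin{lemma}[Locality]\label{lem:local}
Assume (H), (S) or (D). Let $M=\|\ud\|_\infty$ and let $B=B(x,2r)$ be any ball.
\begin{enumerate}
\item[(a)] For every $c\in[-M,M]$,
\[\|\un-c\|_{L^\infty(B(x,r))}\lesssim\|\ud-c\|_{L^\infty(B)}+M(h/r)^m+Mh^\kappa+\nu .\]
\item[(b)] If $A$ is isotropic and $a+s\ls1$, then as $\alpha,\nu\to0$,
\[\essinf_B\ud-o(1)\ls\un\ls\esssup_B\ud+o(1)\quad\text{uniformly a.e.\ on }B(x,r).\]
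\item[(c)] $\un\to\ud$ in $L^2(\Omega)$ as $\alpha,\nu\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:noise} we may take $n=0$. In (H) and (S), Proposition \ref{prop:approx} allows us to replace $\uo$ by $T\ud$. Then (a) follows from \eqref{eq:kernel}. Part (b) follows from \eqref{eq:iso}, since for $m\ls2$ the $G^m_{h_x}$ are probability densities which concentrate at the origin, uniformly in $x$. By Lemma \ref{lem:param}(a), the operators $T$ are uniformly bounded on $L^2$ and converge to the identity on the dense subspace $H^m$, which gives (c).

In (D), let $c_+=\esssup_B\ud$ and
\[w=c_++4M-4M\,G_h^{2s}*\1_B=c_++4M\,G^{2s}_h*\1_{B^c}.\]
Clearly $c_++4M\1_{B^c}\gs\ud$. Each point of $B^c$ lies on the boundary of a half-space contained in $B^c$, so $w\gs c_++2M\gs0$ there. If $|B\setminus\Omega|>0$, then $c_+\gs0$ and $w\gs0$ everywhere. Lemma \ref{lem:comp} thus gives $\uo\ls w$, and Lemma \ref{lem:tails} gives $w\ls c_++CM(h/r)^{2s}$ on $B(x,r)$. Together with the same bound for $-\ud$, this proves (a) and (b). For (c), compare the energy of $\uo$ with that of approximations of $\ud$ in $C_c^\infty(\Omega)$.
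\end{proof}

The levels to be excluded form the countable set
\[\Theta(\ud):=\Big\{\essinf_B\ud,\ \esssup_B\ud\ \Big|\ B\subset\R^d\text{ a ball with rational center and radius}\Big\}.\]
If $\ud$ takes finitely many values on $\R^d$, it contains only such values. We can now prove the main result.

\begin{theorem}\label{thm:conv}
Assume (H), (S) or (D), and let $\alpha\to0$ and $\nu\to0$. Then
\begin{equation}\label{eq:conv}
d_H\big(\partial\{\un>\theta\},\partial\{\ud>\theta\}\big)\to0
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\ud=\1_D$ with $D$ measurable, and $\theta\in(0,1)$;
\item[(ii)] $\ud$ is continuous on $\R^d$, and $\theta\notin\Theta(\ud)$;
\item[(iii)] $A$ is isotropic with $a+s\ls1$, $\ud$ is merely bounded, and $\theta\notin\Theta(\ud)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In all cases $\theta\notin\Theta(\ud)$. The sets $\Gamma_\alpha=\partial\{\un>\theta\}$ and $\Gamma=\partial\{\ud>\theta\}$ are compact subsets of $\overline\Omega$.

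Let $x\notin\Gamma$. On some rational ball containing $x$, either $\ud\ls\theta$ a.e.\ or $\ud>\theta$ a.e. Since $\theta\notin\Theta(\ud)$, for all small $r$ we have
\[\esssup_{B(x,2r)}\ud<\theta\qquad\text{or}\qquad\essinf_{B(x,2r)}\ud>\theta .\]
We claim that, for a suitable $r$, the function $\un$ eventually satisfies the same inequality on $B(x,r)$. In (i), $\ud$ is a.e.\ constant on $B(x,2r)$ and Lemma \ref{lem:local}(a) applies. In (ii) we use that estimate with $c=\ud(x)$ and $r$ small. In (iii) we use Lemma \ref{lem:local}(b). Thus $B(x,r)$ eventually misses $\Gamma_\alpha$. For $\eps>0$, finitely many such balls cover $\{x\in\overline\Omega\mid\dist(x,\Gamma)\gs\eps\}$, so $\Gamma_\alpha$ eventually lies in the $\eps$-neighborhood of $\Gamma$.

Now let $x\in\Gamma$. Every rational ball $B\ni x$ satisfies $\essinf_B\ud\ls\theta<\esssup_B\ud$, and the first inequality is strict because $\theta\notin\Theta(\ud)$. By Lemma \ref{lem:local}(c), $B$ eventually meets both $\{\un>\theta\}$ and its complement in positive measure, and so it meets $\Gamma_\alpha$. Hence $\dist(\cdot,\Gamma_\alpha)\to0$ pointwise on $\Gamma$. These functions are $1$-Lipschitz, so the convergence is uniform.
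\end{proof}

\begin{remark}\label{rem:top}
In \cite{IM}, $\Omega$ is Lipschitz, the solutions are continuous in $\Omega$, and boundaries are topological. For such functions, a non-strict inequality with a constant that holds a.e.\ on a ball holds everywhere on it. Since the topological boundary contains ours, the proofs in this section apply to it as well. In particular, (iii) in setting (D) contains Theorem 1 of \cite{IM} and its corollaries for piecewise constant and continuous data. It needs no regularity of $\Omega$ or of the level sets and no distance to $\partial\Omega$, and it relaxes $\|n\|_q=o(\alpha)$ to $\|n\|_q=o(\alpha^{d/(2sq)})$.
\end{remark}

\subsection{Rates in Hausdorff distance for indicatrix ideal data}
We say that $D$ satisfies the \emph{corkscrew condition} with constants $\eta\in(0,1)$ and $r_0>0$ if each ball $B(x,r)$ with $x\in\partial D$ and $r\ls r_0$ contains a ball of radius $\eta r$ in $D$ and another in $D^c$. Bounded Lipschitz sets have this property.

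\begin{theorem}\label{thm:rate}
Assume (H), (S) or (D). There are $c,C>0$ such that the following holds for $\ud=\1_D$ with $|D|>0$ and for $\theta\in(0,1)$. Put
\[\theta_*=\min(\theta,1-\theta),\qquad\rho=C\,(\alpha/\theta_*)^{1/(2a+2s)},\]
and suppose that $\nu+h^\kappa\ls c\theta_*$. Then $\partial\{\un>\theta\}$ lies within distance $\rho$ of $\partial D$. If $D$ satisfies the corkscrew condition and $\rho\ls\eta r_0$, then
\[d_H\big(\partial\{\un>\theta\},\partial D\big)\ls\rho/\eta .\]
In particular, in (H) with $\|n\|_\Hm\ls\delta$, the choice $h^{a+d/2}=2\delta/(c\theta_*)$ gives, for such $D$ and fixed~$\theta$,
\begin{equation}\label{eq:deltarate}
d_H\big(\partial\{\un>\theta\},\partial D\big)=O\big(\delta^{2/(2a+d)}\big)\qquad\text{as }\delta\to0 .
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:local}(a) with $r=\rho/2$. For $c$ small and $C$ large, it gives $|\un-\1_D|\ls\theta_*/2$ on $B(x,\rho/2)$ whenever $\1_D$ is a.e.\ constant on $B(x,\rho)$. This is the case if $\dist(x,\partial D)\gs\rho$, and then $x\notin\partial\{\un>\theta\}$. If $x\in\partial D$, then $B(x,\rho/\eta)$ contains balls of radius $\rho$ in $D$ and in $D^c$. It therefore contains a ball where $\un>\theta$ and one where $\un<\theta$, and hence a point of $\partial\{\un>\theta\}$. The last choice of $h$ makes $\nu\ls c\theta_*/2$ and $\rho=O(\delta^{2/(2a+d)})$.
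\end{proof}

For denoising the rate is $\alpha^{1/(2s)}$. It does not require $\1_D\in H^s$, and includes the classical Laplacian.

\subsection{General operators under the source condition}
The same reasoning applies without ellipticity if the source condition is assumed. Compared with \cite[Thm.~3]{IM}, the next statement does not ask $A^*$ to be compact or to map into $L^\infty$. It also dispenses with the assumptions on $\partial\Omega$, on the sign of $\ud$, and on the density and non-flatness of its level sets.

\begin{theorem}\label{thm:source}
Let $A:L^2(\Omega)\to\Hm$ be bounded, with $A^*$ bounded into $L^q(\Omega)$ for some $q>d/(2s)$. Let $\ud\in V$ satisfy $L\ud=A^*z$ in $\Omega$ for some $z\in\Hm$. If $\alpha\to0$ and $\|n\|_\Hm=O(\alpha)$, then $\|\un-\ud\|_\infty\to0$, and \eqref{eq:conv} holds for every $\theta\notin\Theta(\ud)$.
\end{theorem}
\begin{proof}
The error $e=\un-\ud$ satisfies $\alpha Le=A^*(n-\alpha z-Ae)$ in $\Omega$. Testing with $e$ gives $\|Ae\|_\Hm\lesssim\alpha$ and $\|e\|_2\lesssim|e|_{H^s}\lesssim\alpha^{1/2}$. Thus $Le$ is bounded in $L^q(\Omega)$, and Lemma \ref{lem:bdd}(a) gives $\|e\|_\infty\lesssim\rho^{-d/2}\alpha^{1/2}+\rho^{2s-d/q}$ for every $\rho>0$. So $e\to0$ uniformly, which replaces all uses of Lemma \ref{lem:local} in the proof of Theorem \ref{thm:conv}.
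\end{proof}

\section{Sharpness of the thresholds and rates}
\subsection{Noise and parameter choice}
\begin{prop}\label{prop:sharpnoise}
Let $A$ be elliptic, $\Omega$ Lipschitz, and $\ud=\1_D$ with $D\Subset\Omega$ and $|D|>0$. Consider any sequence of parameters $\alpha\to0$ and of noise levels $\delta>0$.
\begin{enumerate}
\item[(a)] If $a+2s\ls d/2$, there is noise with $\|n\|_\Hm\ls\delta$ for which \eqref{eq:conv} fails at every $\theta\in(0,1)$.
\item[(b)] If $a+2s>d/2$ and $h^{-a-d/2}\delta\not\to0$, there is such noise for which \eqref{eq:conv} fails on an interval of levels in $(0,1)$.
\end{enumerate}
For denoising under the constraint $\|n\|_q\ls\delta$, the conclusion of (a) holds if $1<q\ls d/(2s)$, and that of (b) holds if $h^{-d/q}\delta\not\to0$.
\end{prop}
\begin{proof}
Fix a ball $B\Subset\Omega\setminus\overline D$ with center $x_0$. By \eqref{eq:range}, for each $v\in C_c^\infty(B)$ there is $n$ with $A^*n=Nv$ in $\Omega$ and
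\[\un=\uo+v,\qquad\|n\|_\Hm\lesssim\|v\|_{H^{-a}}+\alpha\|v\|_{H^{a+2s}} .\]
(a) Each $\uo$ is bounded, by Lemma \ref{lem:bdd}(b). Since $H^{a+2s}$ does not embed in $L^\infty$, we can take $v$ arbitrarily small in $H^{a+2s}$ and with arbitrarily large values of both signs. Then $\partial\{\un>\theta\}$ meets $B$ for all $\theta\in(0,1)$.

(b) Take $\psi=\Delta^j\psi_0$ with $\psi_0\in C_c^\infty(\R^d)$, $2j\gs a$ and $\max\psi=1$. For $v=\eps\psi((\cdot-x_0)/h)$, scaling gives $\|n\|_\Hm\lesssim\eps h^{a+d/2}$. For a small fixed $\eps$, this noise is admissible along a subsequence. By Lemma \ref{lem:local}(a), $\uo\to0$ uniformly on $B$. So along this subsequence $\partial\{\un>\theta\}$ eventually meets $B$, for each $\theta\in(0,\eps)$.

For denoising, $n=(v+\alpha Lv)|_\Omega$. In (a) we use that the Bessel potential space $H^{2s,q}$ does not embed in $L^\infty$, and in (b) that $\|n\|_q\lesssim\eps h^{d/q}$.
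\end{proof}

Next we show that no method improves \eqref{eq:deltarate}, by the usual reduction to two indistinguishable alternatives (see \cite{KT}). Fix a cube compactly contained in $\Omega$ and a small disc around the center of its top face. Let $\mathcal D$ consist of the sets obtained by replacing this face with the graph of a $1$-Lipschitz function supported in the disc. They satisfy the corkscrew condition with common constants, so \eqref{eq:deltarate} is uniform on $\mathcal D$.

\begin{prop}\label{prop:minimax}
Let $A$ be elliptic. There is $c>0$ such that, for all small $\delta$ and every map $\mathcal R$ from $\Hm$ to subsets of $\R^d$,
\[\sup_{D\in\mathcal D,\ \|n\|_\Hm\ls\delta}d_H\big(\mathcal R(A\1_D+n),\partial D\big)\gs c\,\delta^{2/(2a+d)} .\]
\end{prop}
\begin{proof}
Place the origin at the center of the top face. For $\psi\in C_c^\infty(\R^{d-1})$, let
\[F_\psi=\1_{\{x_d<\psi(x')\}}-\1_{\{x_d<-\psi(x')\}} .\]
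The moments of $F_\psi$ of order at most $\lceil a\rceil$ are finitely many odd functions of $\psi$, continuous on finite-dimensional subspaces. By the Borsuk--Ulam theorem on a subspace of larger dimension, they all vanish for some $\psi$ with Lipschitz constant $1$. Then $|\xi|^{-a}\widehat{F_\psi}\in L^2$.

For small $\rho$, let $D_\pm\in\mathcal D$ correspond to the functions $\pm\rho\psi(\cdot/\rho)$. We have
\[\|A(\1_{D_+}-\1_{D_-})\|_\Hm\lesssim\|F_\psi(\cdot/\rho)\|_{H^{-a}}\lesssim\rho^{a+d/2},\qquad d_H(\partial D_+,\partial D_-)\gtrsim\rho .\]
If $\rho$ is a small multiple of $\delta^{2/(2a+d)}$, the measurement $A\1_{D_+}$ is compatible with both sets, and the triangle inequality concludes.
\end{proof}

\subsection{Edge profiles and ringing}
\begin{prop}\label{prop:profile}
Let $A$ be isotropic and $n=0$.
\begin{enumerate}
\item[(a)] If $\ud=\1_D$ with $D\Subset\Omega$ nonempty and Lipschitz, and $\theta\in(0,1)\setminus\{1/2\}$, then
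\[\liminf_{\alpha\to0}\alpha^{-1/(2a+2s)}\,d_H\big(\partial\{\uo>\theta\},\partial D\big)>0 .\]
\item[(b)] If $a+s>1$ and $\ud=\1_{B_1}+2\cdot\1_{B_2}$, for disjoint closed balls $B_1,B_2\subset\Omega$, then \eqref{eq:conv} fails for all $\theta$ in an interval $(1,1+\eps)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x_0$ be a point of $\partial D$, respectively $\partial B_1$, where the boundary is differentiable, and let $\omega$ be the inner normal there. The functions $\ud(x_0+h_{x_0}\cdot)$ are bounded and converge in $L^1_{\rm loc}$ to $\1_{\{y\cdot\omega>0\}}$. By Proposition \ref{prop:approx} and \eqref{eq:iso},
\[\uo(x_0+h_{x_0}y)\to F(y\cdot\omega)\ \text{ in }L^\infty_{\rm loc},\qquad F(t):=\int_{\{y_1<t\}}G_1^m .\]
The profile $F$ is continuous and $F(0)=1/2$. So if $\theta\ne1/2$, a ball $B(x_0,ch)$ eventually misses $\partial\{\uo>\theta\}$, which is (a).

In (b) we have $m>2$. Then $G_1^m$ has finite second moments by Lemma \ref{lem:tails}, and they vanish because its Fourier transform is $1+o(|\xi|^2)$. Hence
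\[\int_0^\infty2t\,(1-F(t))\dd t=\frac12\int y_1^2\,G_1^m(y)\dd y=0,\]
which forces $\sup F>1$. For $1<\theta<\min(2,\sup F)$, the set $\partial\{\uo>\theta\}$ has points converging to $x_0\in\partial B_1$, whereas $\partial\{\ud>\theta\}=\partial B_2$.
\end{proof}

\begin{remark}
Part (b) applies to the classical Laplacian whenever $a>0$. For the planar X-ray transform on a Lipschitz domain, we have now shown that a parameter choice based on the $L^2$ noise level can guarantee \eqref{eq:conv}, for all bounded compactly supported $\ud$ and almost all $\theta$, if and only if $1/4<s\ls1/2$.
\end{remark}

\subsection{Spurious level sets at a corner of the domain}
Finally, we show that the smoothness of $\Omega$ in (S) cannot be weakened to convexity, nor therefore to the assumptions on $\Omega$ in \cite{IM}. The construction uses a corner singularity of a transmission problem, of the kind studied in \cite{Kel}.

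\begin{prop}\label{prop:corner}
Let $\Omega=\{|x_1-1|+|x_2|<1\}\subset\R^2$ and $\Hm=L^2(\R^2)$. Let $A$ be the multiplier $(\beta^2\xi_1^2+\xi_2^2)^{1/2}/|\xi|$, which is elliptic of order $0$, with $\beta>1$ close to $1$. There is $f\in C_c^\infty(\Omega)$ such that, for every sufficiently small $s$ and one of the choices $\ud=\pm f$, the convergence \eqref{eq:conv} with $n=0$ fails at every level $\theta>0$.
\end{prop}
\begin{proof}
In $\Omega$ we have $A^*A=\Pi:=1+(\beta^2-1)W$, where $W$ is the multiplier $\xi_1^2/|\xi|^2$. We construct an integrable solution of $\Pi\zeta=0$ in $\Omega$, which confines all the $\uo$ to one hyperplane.

\emph{Step 1: a singular solution in the sector $\Sigma=\{|x_2|<x_1\}\supset\Omega$.} The function
\[\lambda\mapsto\beta\tan(\lambda\arctan\beta)+\tan(3\pi\lambda/4)\]
tends to $-\infty$ as $\lambda\downarrow2/3$ and equals $\beta^2-1>0$ at $1$. Let $\lambda\in(2/3,1)$ be a zero. With principal branches, define real functions $\varphi,\psi$ by
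\[\varphi+i\psi/\beta=c\,(x_1/\beta+ix_2)^{-\lambda}\ \text{ in }\Sigma,\qquad\varphi+i\psi=(-x_1-ix_2)^{-\lambda}\ \text{ outside }\Sigma .\]
On the ray $x_1=x_2>0$, the ratio $\psi/\varphi$ is $-\beta\tan(\lambda\arctan\beta)$ from inside and $\tan(3\pi\lambda/4)$ from outside. These agree, so some real $c\ne0$ makes $\varphi$ and $\psi$ continuous across this ray, and by symmetry across the other. As $\lambda<1$, both functions lie in $W^{1,1}_{\rm loc}(\R^2)$. With $\zeta_0=\1_\Sigma\,\partial_1\varphi$, the Cauchy--Riemann equations read
\[\partial_1\varphi+(\beta^2-1)\zeta_0=\partial_2\psi,\qquad\partial_2\varphi=-\partial_1\psi ,\]
so that $\Delta\varphi=-(\beta^2-1)\partial_1\zeta_0$. Fix $1<r<2/(1+\lambda)$. The functions $\partial_1\varphi$ and $\zeta_0$ are homogeneous of degree $-1-\lambda$, and so belong to $L^r+L^2$. Thus $\partial_1\varphi+(\beta^2-1)W\zeta_0$ is harmonic and in $L^r+L^2$, hence zero. This means that $\Pi\zeta_0=0$ in $\Sigma$.

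\emph{Step 2: a singular solution in $\Omega$.} Multiplication by the indicatrix of a half-plane is bounded on $H^{1/4}(\R^2)$ \cite{Str}, and hence so is multiplication by $\1_\Sigma$ or $\1_\Omega$. Let $\chi\in C_c^\infty(B(0,1))$ equal $1$ near $0$, so that $\chi\zeta_0$ vanishes outside $\Omega$. Away from the origin, $\Pi(\chi\zeta_0)$ is locally in $H^{1/4}$. In $\Sigma$ it agrees with $-\Pi((1-\chi)\zeta_0)$, which is smooth near the origin. So $g=\1_\Omega\Pi(\chi\zeta_0)\in H^{1/4}$. For $\beta$ close to $1$, a Neumann series gives $\zeta_1\in H^{1/4}$, vanishing outside $\Omega$, with $\zeta_1+(\beta^2-1)\1_\Omega W\zeta_1=g$. Then
\[\zeta:=\chi\zeta_0-\zeta_1\in L^r(\Omega)\setminus L^2(\Omega),\qquad\Pi\zeta=0\ \text{ a.e.\ in }\Omega .\]
Choose $f\in C_c^\infty(\Omega)$ with $\scal f\zeta\ne0$. Since $(-\Delta)^sf\to f$ uniformly as $s\to0$, we have $\scal{Lf}\zeta\ne0$ for small $s$. We also require $2s<\min(1/4,\,2/r-1-\lambda)$.

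\emph{Step 3: blow-up.} Let $\zeta_*=(\chi-\chi(2\,\cdot))\zeta_0\in H^{1/4}$. Then $L\zeta_*$ is in $L^2$ and is $O(|x|^{-2-2s})$ at infinity, so it is in $L^r$. By scaling, the series
\[\chi\zeta_0=\sum_{j\gs0}2^{j(1+\lambda)}\zeta_*(2^j\cdot)\]
converges in $L^r$, and still does after $L$ is applied termwise. In particular, $L\zeta$ is integrable on $\Omega$. For $\ud=f$, test \eqref{eq:EL} with the partial sums minus $\zeta_1$, which lie in $V\cap H^{2s}$. As $\uo$ is bounded by Lemma \ref{lem:bdd}(b), we can pass to the limit and obtain
\[\alpha\scal{\uo}{L\zeta}=\scal{f-\uo}{\Pi\zeta}=0\qquad\text{for every }\alpha .\]
On the other hand, $\|\uo-f\|_2^2\ls\alpha|f|^2_{H^s}\to0$ by minimality, and $\scal f{L\zeta}\ne0$. By dominated convergence, $\|\uo\|_\infty$ cannot stay bounded along any sequence $\alpha\to0$.

For one of the signs $\ud=\pm f$ we therefore have $\esssup\uo\to\infty$ along a sequence. Let $K\subset\Omega$ be a closed square containing $\supp f$ in its interior. By Proposition \ref{prop:approx} and \eqref{eq:kernel}, the $\uo$ are uniformly bounded on $K$. Given $\theta>0$, the connected set $K^c$ thus eventually meets $\{\uo>\theta\}$ in positive measure. It also contains $\Omega^c$, where $\uo=0$. So it meets $\partial\{\uo>\theta\}$, while $\partial\{\ud>\theta\}\subset\supp f$.
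\end{proof}

\end{document}
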